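\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Gt}{\Gamma_{\rm tr}}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Exact $\PT$-symmetry breaking threshold of interacting two-component bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interactions lower the loss rate $\Gt$ at which $N$ trapped two-component bosons break parity-time ($\PT$) symmetry. Perturbation theory at fixed $N$ gives $\Gt\sim|\delta g|^{-(N-1)}$ for a large interaction parameter $\delta g$. We show that, for every $N$ and $\delta g$, $\Gt$ is exactly the depinning force of $N$ logarithmic charges on a circle. We prove that the symmetry is never restored above $\Gt$, and that $\Gt$ decreases strictly with $|\delta g|$ and with $N$. With $J$ the Rabi coupling and $u=(N+1)|\delta g|/2J$, the phase boundary for $u\le1$ approaches the astroid $u^{2/3}+(\Gt/J)^{2/3}=1$, and $\Gt/J$ is of order $1/N$ at $u=1$. For $u>1$ we obtain a closed formula, prefactor included, that is asymptotically exact uniformly in $N$. It contains the known power law as a limit and determines its range of validity.
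\end{abstract}

\maketitle

A non-Hermitian Hamiltonian with parity-time ($\PT$) symmetry can have a real spectrum, which it loses when levels merge at an exceptional point \cite{BB}. For one atom with Hamiltonian $-i\Gamma\sigma_z+J\sigma_x$ this happens at $\Gamma=J$. In a many-body system any pair of levels might merge first, and the spectrum might become real again at larger $\Gamma$. Locating the transition therefore requires control of all levels at once.

The transition has been observed in a noninteracting gas with state-selective loss \cite{Li}. Zhou and Yu \cite{ZY} proposed to study interaction effects with $N$ two-component bosons in a tight trap. They solved the case $N=2$ and found numerically that the transition point $\Gt$ falls with the interaction strength $|\delta g|$ and with $N$. By perturbation theory at fixed $N$ they derived $\Gt\sim|\delta g|^{-(N-1)}$. Their Hamiltonian is also that of the $\PT$-symmetric Bose-Hubbard dimer, whose exceptional points Graefe \emph{et al.} had studied numerically and perturbatively \cite{GGKN}, and whose mean-field dynamics is known \cite{GKN}. To our knowledge, there has been no exact expression for $\Gt$ at general $N$, no proof of its monotonicity, and no estimate uniform in $N$.

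In this work we supply all three. The main observation is that if one eigenstate, written as a trigonometric polynomial, has only real zeros, then the whole spectrum is real. This turns the transition into the depinning of a classical gas. We use this correspondence to prove the monotonicity and to evaluate $\Gt$ on both sides of a critical interaction strength.

Apart from a constant, the bosons are governed by \cite{ZY}
\begin{equation}
H=-2i\Gamma S_z+2JS_x+\delta g\,S_z^2 \label{H}
\end{equation}
on the states $|N/2,m\rangle$ of a spin $N/2$. A rotation by $\pi$ about the $y$ axis maps $H(\delta g)$ to $-H(-\delta g)$. We may therefore set $J=1$ and $\delta g=g>0$, and we take $\Gamma\ge0$ and $N\ge2$. Put $u=(N+1)g/2$. On the convex set $\mathcal C=\{\theta_1<\dots<\theta_N<\theta_1+2\pi\}$ define
\begin{equation}
F_j(\boldsymbol\theta)=\sin\theta_j-\frac g2\sum_{l\ne j}\cot\frac{\theta_j-\theta_l}{2}. \label{F}
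\end{equation}
We prove four statements.

(i) The spectrum of $H$ is real if and only if $\Gamma\le\Gt$, where
\begin{equation}
\Gt=\max_{\boldsymbol\theta\in\mathcal C}\ \min_j F_j(\boldsymbol\theta)\in(0,1). \label{exact}
\end{equation}
Below $\Gt$ all eigenvalues are simple. At $\Gt$ the two largest merge in a square-root branch point with a $2\times2$ Jordan block, and the others remain simple.

(ii) $\Gt$ is strictly decreasing in $g$ and in $N$.

(iii) There is an absolute constant $C$ such that, for all $N$ and all $u\le1$,
\begin{equation}
1\le u^{2/3}+\Gt^{2/3}\le1+Cg^{2/3}. \label{astroid}
\end{equation}

(iv) For $u>1$ let $s=\sqrt{1-u^{-2}}$. Then
\begin{equation}
\Gt=\frac{s^{3/2}}{(N-1)!\,g^{N-1}}\left(\frac{2e^{s-1}}{1+s}\right)^{N+1}[1+o(1)], \label{strong}
\end{equation}
where the error tends to zero whenever $N(u-1)^{3/2}\to\infty$, whether or not $N$ stays bounded.

Below, $C$ denotes a constant that may change from line to line. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants, and $A\simeq B$ if $A/B\to1$.

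Two bosons give a first check. As shown below, the maximum in Eq.~(\ref{exact}) is attained where all $F_j$ are equal. Eliminating $\theta_1+\theta_2$ from $F_1=F_2$ and writing $X=\cos^2[(\theta_2-\theta_1)/2]$, we find
\begin{equation}
\Gt^2=\max_{0<X<1}\left[X-\frac{g^2X^2}{4(1-X)^2}\right].
\end{equation}
This gives $\Gt^2\approx1-3g^{2/3}/2^{4/3}$ for small $g$, $\Gt\approx1/g$ for large $g$, and $\Gt\approx0.538$ at $g=1$, all in agreement with Ref.~\cite{ZY}. The small-$g$ expansion shows that the exponent $2/3$ of the error in Eq.~(\ref{astroid}) cannot be improved uniformly in $N$.

To prove (i) for general $N$, map $|N/2,m\rangle$ to $(-1)^{N/2+m}\binom{N}{N/2+m}^{1/2}e^{im\theta}$. Then $H$ becomes
\begin{equation}
\cL=-g\,\partial_\theta^2-2(\Gamma-\sin\theta)\,\partial_\theta-N\cos\theta .
\end{equation}
This operator acts on the $(N+1)$-dimensional space of real trigonometric polynomials with frequencies $m=-N/2,\dots,N/2$. The nonzero multiples of $\psi=\prod_j\sin[(\theta-\theta_j)/2]$, with $\boldsymbol\theta\in\mathcal C$, fill an open subset of that space. Let $\psi$ evolve in an auxiliary time $\tau$ by $\partial_\tau\psi=\cL\psi$. Its zeros move with velocity $-\cL\psi/\psi'$, that is,
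\begin{equation}
\dot\theta_j=2(\Gamma-F_j)=-2\frac{\partial V}{\partial\theta_j},\qquad
V=-\sum_j(\cos\theta_j+\Gamma\theta_j)-g\sum_{j<l}\ln\sin\frac{\theta_l-\theta_j}2 . \label{flow}
\end{equation}
The zeros are thus repelling charges in a periodic potential, driven by a force $\Gamma$. Treating zeros as charges goes back to Stieltjes \cite{Szego}, and reading spectra from the linearized motion of zeros goes back to Calogero and coworkers \cite{Calogero}. Zeros of eigenstates have been studied for the Hermitian model \cite{RVM,Links}. The repulsive term alone is the backward heat flow, which is related to Lee-Yang zeros in Ref.~\cite{Kabluchko}.

We need two properties of Eq.~(\ref{flow}). First, $\sum_jF_j=\sum_j\sin\theta_j$ is bounded and $V$ decreases. Hence the charges never collide, and any bounded trajectory accumulates at an equilibrium in $\mathcal C$. Second, the Hessian $M_{jl}=\partial F_j/\partial\theta_l$ of $V$ is real and symmetric, with off-diagonal entries $-(g/4)\sin^{-2}[(\theta_j-\theta_l)/2]<0$. By the comparison principle for cooperative systems \cite{Smith}, known in depinning as the no-passing rule \cite{Middleton}, solutions, subsolutions and supersolutions keep their componentwise order.

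The spectrum is real exactly when an equilibrium exists. At an equilibrium, $\cL\psi$ vanishes at all $N$ zeros of $\psi$, so $\cL\psi=E\psi$ with $E$ real. Linearizing Eq.~(\ref{flow}) shows that, modulo $\psi$, the operator $\cL-E$ has the matrix $-2M$ in the basis $\partial\psi/\partial\theta_j$. Therefore
\begin{equation}
\det(\lambda-H)=(\lambda-E)\det(\lambda-E+2M), \label{det}
\end{equation}
and every eigenvalue is real. Conversely, suppose that the spectrum is real. Choose an initial $\psi$ in the above open set with a nonzero component in the generalized eigenspace of the largest eigenvalue. After normalization, $e^{\tau\cL}\psi$ converges to an eigenfunction with that eigenvalue. The limit has $N$ real zeros per period, and they are simple because it solves a regular second-order differential equation. These zeros form an equilibrium, and $M\ge0$ there by Eq.~(\ref{det}).

Let $\Gamma_*=\sup_{\mathcal C}\min_jF_j$. For $\Gamma>\Gamma_*$ there is no equilibrium, and in particular $\Gamma_*\ge0$ because the spectrum is real at $\Gamma=0$. For $0\le\Gamma<\Gamma_*$ choose $\boldsymbol\theta$ with all $F_j\ge\Gamma$. It is a static supersolution. Its mirror image $-\theta_{N+1-j}$ has all $F_j\le-\Gamma$ and is a static subsolution, which we shift by a multiple of $2\pi$ to lie below $\boldsymbol\theta$. A trajectory starting between the two is bounded, so an equilibrium exists. Reality of the spectrum is a closed condition, and so it also holds at $\Gamma_*$. The equilibrium there attains the supremum, and $\Gamma_*=N^{-1}\sum_j\sin\theta_j<1$. Thus $\Gt=\Gamma_*$. Since reversing $\Gamma$ conjugates $H$, the spectrum is real precisely on $[-\Gt,\Gt]$.

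It remains to identify the merging levels. In the basis $|N/2,m\rangle$, $H$ is tridiagonal with nonzero off-diagonal entries, so every eigenspace is one-dimensional. Take the equilibrium that belongs to the largest eigenvalue $E$. Since $M$ is diagonalizable, all eigenvalues other than $E$ are simple. By the Perron-Frobenius theorem, the lowest eigenvalue $\mu\ge0$ of $M$ is simple and has an eigenvector $w$ with positive entries. If $\mu>0$, then $E$ is simple and the equilibrium survives a small increase of $\Gamma$, so $\Gamma<\Gt$. This is the case at $\Gamma=0$, where $H$ is Hermitian, and hence $\Gt>0$.

If $\mu=0$, then $E$ has a $2\times2$ Jordan block. Its left eigenvector $\ell$ is given by $\ell(\psi)=0$ and $\ell(\partial\psi/\partial\theta_j)=w_j$. The adjugate of $E-\cL$ is a nonzero multiple of $\psi\otimes\ell$, and $\partial_\Gamma\cL=-2\partial_\theta$. The $\Gamma$ derivative of the characteristic polynomial at $\lambda=E$ is therefore a nonzero multiple of
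\begin{equation}
\ell(\psi')=-\sum_jw_j\ne0 .
\end{equation}
So the double eigenvalue splits as a square root and is nonreal on one side, which is possible only at $\Gamma=\Gt$. This proves (i).

For (ii) we use a theorem of Camia, Jiang and Newman \cite{CJN}. It states that, in a finite zero-field Ising model with nonnegative pair couplings, $(-1)^{k-1}$ times any joint cumulant of $2k$ spins (not necessarily distinct) is nonnegative and nondecreasing in every coupling. They deduce that the first Lee-Yang zero is monotone, and we adapt that deduction. Consider
\begin{equation}
\mathcal K=\sum_{j<l}K_{jl}\sigma_z^{(j)}\sigma_z^{(l)}+\sum_j\big(\sigma_x^{(j)}-i\Gamma\sigma_z^{(j)}\big),\qquad K_{jl}\ge0 .
\end{equation}
At $\Gamma=0$ its largest eigenvalue $E_0$ is simple, with a positive eigenvector. For $K_{jl}=g/2$ it therefore lies in the symmetric subspace and is, up to a constant, the largest eigenvalue of $H$. The Trotter formula writes ${\rm Tr}\,e^{\beta\mathcal K}$ as a limit of ferromagnetic Ising partition functions in a uniform field proportional to $-i\Gamma$. Moreover, $\beta^{-1}\ln{\rm Tr}\,e^{\beta\mathcal K}\to E_0(\Gamma)$ as $\beta\to\infty$. Both limits are uniform in a complex neighborhood of $\Gamma=0$, so the Taylor coefficients converge, and
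\begin{equation}
E_0(\Gamma)=E_0(0)-\sum_{k\ge1}a_k\Gamma^{2k},
\end{equation}
with every $a_k$ nonnegative and nondecreasing in the $K_{jl}$. The radius of convergence $R$ is thus nonincreasing in the $K_{jl}$. By Pringsheim's theorem, $E_0$ is singular at $\Gamma=R$. For uniform couplings, (i) then gives $R=\Gt$.

It follows that $\Gt$ is nonincreasing in $g$. If it had a constant value $\Gamma_1<1$ on an interval, the discriminant of the characteristic polynomial at $\Gamma_1$, which is a polynomial in $g$, would vanish identically. But at $g=0$ the eigenvalues $2m\sqrt{1-\Gamma_1^2}$ are distinct. The decrease is therefore strict.

To compare $N$ with $N+1$, couple one more spin through $\epsilon gS_z\sigma_z$ with $0\le\epsilon\le1$. Then $R(\epsilon)$ is nonincreasing, and $R(1)=\Gt(N+1)$. At $\epsilon=0$ and $\Gamma=\Gt(N)$ the top two levels form an isolated pair, and their squared difference has a simple zero in $\Gamma$. In this pair the extra spin has the biorthogonal expectation value $\langle\sigma_z\rangle=-i\Gamma/\sqrt{1-\Gamma^2}$. To first order, the coupling thus acts on the pair as a shift of $\Gamma$ by $+\epsilon g\Gamma/(2\sqrt{1-\Gamma^2})$. The branch point moves down, so $R(\epsilon)<\Gt(N)$ for small $\epsilon>0$. This proves (ii).

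We now evaluate $\Gt$. For an eigenfunction $\psi$, put $\phi=e^{(\Gamma\theta+\cos\theta)/g}\psi$ and $W=g\phi'/\phi=\Gamma-\sin\theta+g\psi'/\psi$. Then
\begin{equation}
g^2\phi''+q\phi=0,\qquad gW'+W^2+q=0,\qquad q=gE+2u\cos\theta-(\Gamma-\sin\theta)^2 . \label{ode}
\end{equation}
If instead $\psi$ evolves by $\partial_\tau\psi=\cL\psi$, the same function $W$ obeys
\begin{equation}
\partial_\tau W=-gW''-2WW'-q', \label{burgers}
\end{equation}
where $q'$ does not depend on $E$.

For the lower bound in (iii), let $u<1$ and $\Gamma=(1-u^{2/3})^{3/2}$. Fix $\zeta\in(\pi/2,\pi)$ by $\cos\zeta=-u^{1/3}$. Then $\Gamma=\sin\zeta+u\tan\zeta$ and $q'(\zeta)=0$. Start the charges symmetrically about $0$ and close to it. Initially
\begin{equation}
W(\zeta)=\Gamma-\sin\zeta+\frac g2\sum_jx_j<u\Big(\tan\zeta+\cot\frac\zeta2\Big)<0,\qquad x_j=\cot\frac{\zeta-\theta_j}2 .
\end{equation}
The mirror image of the trajectory has the same initial data and is driven by $-\Gamma$. By comparison, $\theta_j+\theta_{N+1-j}\ge0$ at all times. A charge approaching $\zeta$ would therefore send $W(\zeta)$ to $+\infty$, so all charges stay in $(-\zeta,\zeta)$ as long as $W(\zeta)\le0$. During this time $x_j+x_{N+1-j}>0$, because the two angles in the cotangents sum to at most $\zeta<\pi$. Consequently
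\begin{equation}
W''(\zeta)=\sin\zeta+\frac g4\sum_j(x_j+x_j^3)>0 .
\end{equation}
At a first time with $W(\zeta)=0$, Eq.~(\ref{burgers}) would give $\partial_\tau W(\zeta)<0$, a contradiction. The trajectory is bounded, an equilibrium exists, and $\Gamma\le\Gt$.

For the upper bound take $u\le1$, $\Gamma=\Gt$, and the eigenfunction with $N$ real zeros, so that $W$ is analytic off the real axis. Since $|gE|\le g\|H\|\le5$, the zeros of $q$ have bounded imaginary parts. Grouping its four zeros per period into real or conjugate pairs, and comparing harmonics, gives real $a,b,\alpha$ with
\begin{equation}
q=[\cos(\theta-\alpha)-a][\cos(\theta+\alpha)-b],\qquad u=-\frac{a+b}2\cos\alpha,\qquad\Gamma=\frac{a-b}2\sin\alpha . \label{factor}
\end{equation}
We may assume $|a|\ge|b|$. H\"older's inequality gives
\begin{equation}
u^{2/3}+\Gamma^{2/3}\le\Big(\frac{|a+b|+|a-b|}2\Big)^{2/3}=|a|^{2/3}. \label{holder}
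\end{equation}
Only the case $|a|=\cosh y$ with $y>0$ needs further work. Let $\theta_0$ be the zero of the first factor with imaginary part $y$. Let $d_1\le d_2$ be its distances, modulo $2\pi$, to the zeros of the second factor, and put $d=\min(y,d_1)$. We claim that
\begin{equation}
y\,d_1d_2\,d^3\le Cg^2 . \label{turning}
\end{equation}

To see this, assume $d>0$ and note that $Q=|q'(\theta_0)|\asymp yd_1d_2$. Set $\theta=\theta_0+zd/2$, $W=\sqrt{Qd}\,\hat W$ and $q=Qd\,\hat q$. On $|z|\le1$ the function $\hat W$ is analytic, and
\begin{equation}
\varepsilon\hat W'+\hat W^2+\hat q=0,\qquad\varepsilon=\frac{2g}{\sqrt{Qd^3}},\qquad|\hat q|\le C,\qquad\hat q(0)=0,\qquad|\hat q'(0)|=\frac12 .
\end{equation}
Suppose $\varepsilon\le1$, and let $B$ be the maximum of $(1-|z|)|\hat W|$. At the maximizing point Cauchy's estimate gives $(1-|z|)^2|\hat W'|\le4B$, so $B^2\le C+4B$. Thus $\hat W'(0)$ and $\hat W''(0)$ are bounded, and $|\hat W(0)|^2\le C\varepsilon$. Differentiating the equation at $z=0$ gives $1/2\le C\sqrt\varepsilon$. So $\varepsilon$ is bounded below, which is Eq.~(\ref{turning}).

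If $d_1\ge y/2$, Eq.~(\ref{turning}) gives $y^2\le Cg^{2/3}$, and Eq.~(\ref{holder}) yields the upper bound. If $d_1<y/2$, the second factor has a conjugate pair of zeros, so $d_2\ge y$ and $yd_1^2\le Cg$. Comparing imaginary parts of the two nearby zeros gives $|a|-|b|\le Cyd_1$. Comparing real parts gives $|\sin\alpha|\le d_1$ if $ab>0$, and $|\cos\alpha|\le d_1$ if $ab<0$. By Eq.~(\ref{factor}), either $\Gamma\le Cg$ or $u\le Cg$. Since both are at most $1$, the upper bound holds again. This proves (iii).

The proof of (iv) is a tunneling calculation with uniform errors. For $\Gamma=0$, the mapping of this spin to a particle in a double well and the exponent of its tunnel splitting are known \cite{Scharf,UZ}. Exponentially small $\PT$ thresholds in a fixed semiclassical double well were derived by Mecherout \emph{et al.} \cite{MBRS}, at energies with four simple turning points. Here we need the bottom of the wells, and the potential varies with the parameters.

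Write $n=N+1$ and $x_0={\rm arccosh}\,u$, so that $\sinh x_0=us$, and define
\begin{equation}
\omega=\frac{ns}2,\qquad\kappa=\frac{N(u-1)}{2u},\qquad\eta=\frac{1-s}{2s},\qquad\Lambda=\omega(u-1).
\end{equation}
By passing to subsequences, it suffices to treat two kinds of parameter sequence; constants may now depend on the sequence. Either $u$ is bounded, and then $x_0\asymp s$, $\kappa\asymp Ns^2$ and $\Lambda\asymp Ns^3\to\infty$. Or $u\to\infty$, and then $s\to1$, $x_0\to\infty$ and $\kappa\simeq N/2$. In both cases $\Lambda$, $\kappa x_0$, $\omega x_0^2$ and $\omega/\eta^2$ diverge, $\kappa s$ and $\omega s^2$ stay away from zero, and eventually $\omega\ge4/3$.

Let $\psi$ be a real eigenfunction with real $E$. By Eq.~(\ref{ode}), $\Phi(x)=\phi(\pi+ix)$ satisfies
\begin{equation}
g^2\Phi''=\big[(\cosh x-u)^2-2i\Gamma\sinh x+gE-1-u^2-\Gamma^2\big]\Phi .
\end{equation}
Here $\Phi(0)$ is real and $\Phi'(0)$ is imaginary. Integrating the derivative of ${\rm Im}\,\bar\Phi\Phi'$ gives
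\begin{equation}
g^2\,\bar\Phi(0)\Phi'(0)=2i\Gamma\int_0^\infty|\Phi|^2\sinh x\,dx, \label{flux}
\end{equation}
an identity that is unchanged when $\Phi$ is multiplied by a complex constant. On $x\ge0$ write
\begin{equation}
\Phi=\chi v,\qquad\chi=e^{(ux-\sinh x)/g}\Big(\sinh\frac{x+x_0}2\Big)^{-p},\qquad p=1-\frac{2i\Gamma}g .
\end{equation}
The modulus $f=|\chi|$ does not depend on $\Gamma$. As $x\to\infty$, both $\Phi$ and $\chi$ behave as multiples of $\exp(-e^x/2g+Nx/2+i\Gamma x/g)$, so $v$ is bounded and $\chi^2v'\to0$. Substitution gives
\begin{equation}
(\chi^2v')'=-(\nu+\rho)\chi^2v,\qquad\rho=\frac{p(p+1)}{4\sinh^2\frac{x+x_0}2},\qquad
\nu=\frac{1+u^2+\Gamma^2-gE}{g^2}-p\omega+\frac{p^2}4 . \label{veq}
\end{equation}
For now we assume, with a fixed constant $A$, that
\begin{equation}
|\nu|\le A/(u-1). \label{boot}
\end{equation}
Since ${\rm Im}\,\nu=(2\omega-1)\Gamma/g$, this implies $\Gamma/g\le A/\Lambda\to0$, and hence $|\rho|\le2/(u-1)$. We need three estimates.

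The first concerns the weight $f^2$. Put $\xi=x-x_0$ and $r=1+\eta(1-e^{-\xi})$. The function $r$ is increasing, equals $1$ at $x_0$, and is at least $1/2$ on $x\ge0$. One has $u-\cosh x=us\,r(1-e^\xi)$, and therefore
\begin{equation}
\frac{f(x)^2}{f(x_0)^2}=\frac{e^{-\xi}}{r^2}\exp\Big[2\omega\int_0^\xi r\,(1-e^{\xi'})\,d\xi'\Big],\qquad
\frac{\sinh x}{us}=e^\xi\big[1+\eta(1-e^{-2\xi})\big]\le2re^\xi . \label{weight}
\end{equation}
The first ratio, and the product of the two, are bounded by $C\exp[\omega(\xi+1-e^\xi)/4]$. On the scale $\xi\sim\omega^{-1/2}$ the terms containing $\eta$ vanish in the limit. Dominated convergence in the variable $\xi\sqrt\omega$ gives
\begin{equation}
Z\equiv\int_0^\infty\! f^2\,dx\asymp\int_{x_0}^\infty\! f^2\,dx\asymp\frac{f(x_0)^2}{\sqrt\omega},\qquad
\int_0^\infty\! f^2\sinh x\,dx\simeq us\,f(x_0)^2\,\Sigma(ns),
\end{equation}
where $\Sigma(z)=\int_{-\infty}^\infty e^{z(\xi+1-e^\xi)}d\xi$. Euler's integral gives $\Sigma(n)=N!\,(e/n)^n$. Also $\Sigma(ns)\simeq s^{-1/2}\Sigma(n)$, by Stirling's formula when $n\to\infty$ and by continuity when $n$ is bounded. Finally, $\kappa f(0)^2=N/u$ and $f(x_0)^2=e^{nI}/(us)^2$, where $I=x_0-s$ and $e^{x_0}=u(1+s)$. Hence
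\begin{equation}
\Gamma_0\equiv\frac{g^2\kappa f(0)^2}{\int_0^\infty f^2\sinh x\,dx}\simeq\frac{s^{3/2}}{(N-1)!\,g^{N-1}}\left(\frac{2e^{s-1}}{1+s}\right)^{n}. \label{G0}
\end{equation}
Using $ue^{-I}\le e$, $I\ge s^3/3$ and $n\ge3$, we also obtain
\begin{equation}
(u-1)\,\kappa f(0)^2/Z\asymp u^2(ns^3)^{3/2}e^{-nI}\le C . \label{small}
\end{equation}

The second estimate is
\begin{equation}
T\equiv\int_0^{x_0}\!\frac{dx}{f(x)^2}\int_0^x\! f(x')^2dx'+\int_{x_0}^\infty\!\frac{dx}{f(x)^2}\int_x^\infty\! f(x')^2dx'=o(u-1). \label{T}
\end{equation}
Let $\Delta=|x-x'|$. By Eq.~(\ref{weight}), $f(x')^2/f(x)^2$ is at most $4\exp[\Delta-\omega(\Delta-1+e^{-\Delta})]$ in the first term, and at most $e^{-\omega\Delta^2}$ in the second. The range $x\le2x_0$ thus contributes at most $Cx_0/\sqrt\omega$. This is at most $C(u-1)/\sqrt\Lambda$, because $x_0^2\le2(u-1)$. For $x\ge2x_0$ we have $-f'/f\ge(\cosh x-u)/g\ge3(\cosh x-1)/4g$. That range contributes at most $(2g/3)(\coth x_0-1)\le1/\omega=(u-1)/\Lambda$.

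The third estimate concerns the barrier. We have
\begin{equation}
\frac{\chi'}\chi=\kappa-\frac{\cosh x-1}g-\frac1{2u}-\frac1{e^{x+x_0}-1}+\frac{i\Gamma}g\coth\frac{x+x_0}2 . \label{logder}
\end{equation}
The last three terms are $O(1/us+\Gamma/gs)=o(\kappa)$. On $[0,x_0]$, the bounds $\sinh x-x\le x(\cosh x-1)/3$ and $n/N\le3/2$ give $2(\sinh x-x)/g\le\kappa x(x/x_0)^2$. Define $h(x)=\int_x^{x_0}\chi^{-2}dx'$ for $x\le x_0$, and $h=0$ beyond $x_0$. Dominated convergence in the variable $\kappa x$ yields
\begin{equation}
h(0)\simeq\frac1{2\kappa\chi(0)^2},\qquad\sup|h|\le\int_0^{x_0}f^{-2}dx\simeq\frac1{2\kappa f(0)^2}. \label{h}
\end{equation}

We can now solve Eq.~(\ref{veq}). Put
\begin{equation}
K=\chi(0)^2v'(0)=\int_0^\infty(\nu+\rho)\chi^2v\,dx,\qquad k=\frac{v'(0)}{2\kappa},\qquad c=v(x_0). \label{K}
\end{equation}
Normalize $\sup|v|=1$ for the moment. Integrating Eq.~(\ref{veq}) twice and using Eq.~(\ref{T}) gives $v=c-Kh+o(1)$ uniformly. By Eq.~(\ref{h}), $Kh(0)=k[1+o(1)]$, so $k$ is bounded. With Eq.~(\ref{logder}),
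\begin{equation}
\Phi(0)=\chi(0)[c-k+o(1)],\qquad\Phi'(0)=\kappa\chi(0)[c+k+o(1)]. \label{bdry}
\end{equation}
The real part of Eq.~(\ref{flux}) gives $|k|^2=|c|^2+o(1)$. Since $1\le|c|+|k|+o(1)$, we have $|c|\ge1/2-o(1)$, and we may rescale to $c=1$.

Now $|K|\le3\kappa f(0)^2\le CZ/(u-1)$ by Eq.~(\ref{small}). Exchanging the order of integration gives $\int f^2|Kh|\,dx\le|K|T=o(Z)$. Because $h$ vanishes beyond $x_0$, it follows that $v\to1$ in mean with respect to both normalized weights $f^2$ and $f^2\sinh x$. Equation (\ref{flux}) becomes
\begin{equation}
|k|=1+o(1),\qquad\Gamma/\Gamma_0={\rm Im}\,k+o(1). \label{circle}
\end{equation}
The phase of $\chi$ has slope at most $2\Gamma/gs$, so it varies by $o(1)$ on the scale $\omega^{-1/2}$ on which $f^2$ is concentrated. Hence $|\int\chi^2v\,dx|\simeq Z$. Equation (\ref{K}) then gives $|\nu|\le C_1/(u-1)$ far enough along the sequence, with $C_1$ independent of $A$.

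It remains to remove the assumption (\ref{boot}). By (i), there is a continuous path of real eigenpairs that follows the second largest eigenvalue from $\Gamma=0$ to $\Gt$ and returns to $\Gamma=0$ along the largest. At $\Gamma=0$, $H$ is a reflection-symmetric Jacobi matrix. Its top eigenvector is even in $m$, and the next one is odd with a single sign change. So $\Phi'(0)=0$ at the end of the path. At its start, $\Phi(0)=0$ and $\Phi$ has no zero on $x>0$. There $\nu$ is the minimum of $\int f^2(v'^2-\rho v^2)dx/\int f^2v^2dx$ subject to $v(0)=0$. The trial function $1-h/h(0)$ gives
\begin{equation}
-\frac2{u-1}\le\nu\le\Big[h(0)\int_{x_0}^\infty f^2dx\Big]^{-1}\le\frac{C_2}{u-1}.
\end{equation}
Choose $A>\max(2,C_1,C_2)$. Then Eq.~(\ref{boot}) holds at the start and improves itself, so by continuity it holds on the whole path. By Eq.~(\ref{bdry}), $k$ runs from $1+o(1)$ to $-1+o(1)$ and must cross the imaginary axis. By Eq.~(\ref{circle}) and $\Gamma\ge0$, we have $\Gamma\simeq\Gamma_0$ at the crossing, and $\Gamma\le\Gamma_0[1+o(1)]$ everywhere on the path. Thus $\Gt\simeq\Gamma_0$, and Eq.~(\ref{G0}) proves (iv).

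Together these results give the phase boundary at large $N$:
\begin{equation}
\Gt\begin{cases}
\simeq(1-u^{2/3})^{3/2}, & u<1,\ N(1-u)^{3/2}\to\infty,\\[2pt]
\asymp1/N, & |u-1|=O(N^{-2/3}),\\[2pt]
\simeq\sqrt{8/\pi N}\;u^2s^{3/2}\,e^{-(N+1)({\rm artanh}\,s-s)}, & u>1,\ N(u-1)^{3/2}\to\infty .
\end{cases}
\end{equation}
The first line follows from (iii), and the last from (iv) with Stirling's formula. For the middle line, apply (iii) at $u=1-BN^{-2/3}$ and (iv) at $u=1+BN^{-2/3}$, with $B$ a large constant, and use (ii) in between. In this window we have determined the order of $\Gt$ but not its coefficient.

The first line is the Stoner-Wohlfarth astroid of a classical spin \cite{SW}, continued to an imaginary longitudinal field. For $0<u<1$ it lies strictly inside the circle $u^2+\Gamma^2=1$ on which the mean-field dynamics of Ref.~\cite{GKN} bifurcates. The many-body spectrum therefore turns complex before that bifurcation, even as $N\to\infty$.

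Equation (\ref{strong}) also sharpens the power law of Ref.~\cite{ZY}. Since $\ln[(1+s)e^{1-s}/2]\asymp u^{-2}$, the factors containing $s$ tend to one exactly when $Ng^2\to\infty$. Restoring $J$, we obtain
\begin{equation}
\Gt\simeq\frac{J^N}{(N-1)!\,|\delta g|^{N-1}}\qquad\text{as}\quad N\,\delta g^2/J^2\to\infty .
\end{equation}
The power law thus carries a factorial suppression, and it holds at any fixed nonzero interaction once $N$ is large enough.

In an experiment, the transition appears in the rescaled probability ${\rm P}(N,t)={\rm Tr}[e^{-iHt}\rho_{NN}(0)e^{iH^\dagger t}]$ that no atom has been lost, where $\rho_{NN}(0)$ is the initial density matrix \cite{ZY}. By (i), this probability is bounded for every initial state when $\Gamma<\Gt$. For generic initial states it grows as $t^2$ at $\Gamma=\Gt$, and it is unbounded with exponential growth at every larger $\Gamma$. By (iii), the transition point stays of order $J$ for arbitrarily many atoms as long as $u$ is kept below a fixed value smaller than one.

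\end{document}
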